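\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ve}{\varepsilon}
\newcommand{\Xc}{X_{\mathrm{can}}}
\newcommand{\oke}{\omega_{\mathrm{KE}}}
\newcommand{\gke}{g_{\mathrm{KE}}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\diam}{\mathrm{diam}}

\begin{document}

\title[The K\"ahler-Ricci flow on surfaces of general type]{A short proof of geometric convergence \\ for the K\"ahler-Ricci flow \\ on surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guo, Song and Weinkove that the normalized K\"ahler-Ricci flow on a minimal surface of general type converges, in the Gromov-Hausdorff sense, to the K\"ahler-Einstein orbifold metric on the canonical model. Near the $(-2)$-curves, the only information we take from the flow is an upper bound for the volume form. The classical argument of Alexandrov, applied in an orbifold chart, turns this into a bound for distances.
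\end{abstract}

\maketitle

\section{Introduction}

On a K\"ahler manifold, Hamilton's Ricci flow \cite{H} is expected to reproduce the operations of birational geometry. In the program of Song and Tian \cite{SoT}, the flow first reaches a minimal model through finitely many surgeries and then, after normalization, converges as a metric space to the canonical model. For surfaces, the surgeries were constructed by Song and Weinkove \cite{SW1, SW2}. This paper concerns the second stage, for surfaces of general type.

Let $X$ be a minimal surface of general type, so that $K_X$ is nef and big. For large $m$, the sections of $K_X^m$ define a holomorphic map $\Phi: X \to \Xc$ onto the canonical model. It contracts the union $D$ of the $(-2)$-curves to finitely many quotient singularities and is biholomorphic elsewhere \cite{BHPV}. The orbifold $\Xc$ carries a unique K\"ahler metric $\oke$ with $\Ric(\oke)=-\oke$ \cite{Kob}. Given a K\"ahler metric $\omega_0$ on $X$, consider the normalized K\"ahler-Ricci flow
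\begin{equation}\label{KRF}
\frac{\partial}{\partial t}\omega = -\Ric(\omega)-\omega, \qquad \omega(0)=\omega_0 .
\end{equation}
Its behavior away from $D$ was determined by Tsuji \cite{Ts} and Tian-Zhang \cite{TZo}, who proved the following (see also \cite[Section 1]{SW2} for this formulation). The solution exists for all $t\ge 0$, and
\begin{equation}\label{local}
\omega(t)\longrightarrow \Phi^*\oke \quad \textrm{in } C^{\infty}_{\mathrm{loc}}(X\setminus D), \quad \textrm{as } t\to\infty .
\end{equation}
The difficulty is to control distances near $D$. This was done in \cite{SW2} when the $(-2)$-curves are disjoint, and by Guo, Song and Weinkove \cite{GSW} in general. We give a new proof of their result.

\begin{theorem}\label{mainthm}
Let $\omega(t)$ solve \eqref{KRF} on a minimal surface of general type $X$, with $\omega_0$ an arbitrary K\"ahler metric. Then $(X,\omega(t))$ has diameter bounded independently of $t\in[0,\infty)$, and converges to $(\Xc,\oke)$ in the Gromov-Hausdorff sense as $t\to\infty$. Over the regular part of $\Xc$ the convergence is smooth.
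\end{theorem}

The last assertion is \eqref{local}, which we take as our starting point, as does \cite{GSW}. As noted there, Theorem \ref{mainthm} also describes the limit on a non-minimal surface of general type, since it applies after the last surgery of \cite{SW1, SW2}.

Several proofs are now known. The one in \cite{GSW} starts from uniform bounds for the potential and its time derivative, which rest on pluripotential theory. It bounds $\omega(t)$ by conical metrics through three maximum principle arguments, and then shows that the curves themselves shrink. Tian and Z.~L.~Zhang \cite{TZl} treated dimensions up to three by Cheeger-Colding theory with integral Ricci bounds, and Wang \cite{W} treated all dimensions by localizing Perelman's entropy. Guo-Phong-Song-Sturm \cite{GPSS, GPSS2}, Guedj-T\^o \cite{GuT} and Vu \cite{V} proved diameter and non-collapsing estimates for very general families of K\"ahler metrics, based on uniform estimates for complex Monge-Amp\`ere equations. For surfaces these can be substituted for the estimates of \cite{GSW}. Using such non-collapsing estimates and the RCD structure of the limit, Lee-Tosatti-Zhang \cite{LTZ} and then Fong-Liu \cite{FL} proved convergence whenever $K_X$ is semiample.

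Our proof uses none of these results. It rests on one observation: in holomorphic coordinates, the Laplacian of a K\"ahler metric has no first order terms. The Alexandrov-Bakelman-Pucci (ABP) argument therefore applies to it, and that argument sees only the \emph{determinant} of the metric. We deduce that if $U_\rho\subset X$ lies over a coordinate ball of radius $\rho$ about a singular point, then
\[
d_{g(t)}(x,\partial U_\rho)\le C\rho \qquad \textrm{for all } x\in U_\rho \textrm{ and } t\ge 0 .
\]
By \eqref{local}, the boundary $\partial U_\rho$ has diameter $O(\rho)$ for large $t$. Hence so does $U_\rho$, and the theorem follows. We solve no Monge-Amp\`ere equation and make no use of the K\"ahler potential, of Green's functions, or of the configuration of the $(-2)$-curves. As in \cite{GSW}, the a priori estimates do not involve $\oke$. The argument does depend on orbifold charts, so it does not recover the higher dimensional theorems above.

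The ingredients have the following sources. The principle that the volume form of a K\"ahler metric controls distances, by way of its Laplacian, is due to Guo-Phong-Song-Sturm \cite{GPSS}. Theirs is the closest earlier work, and Section \ref{sec2} is an elementary local substitute for their estimates. Related local Sobolev inequalities are in \cite{GPSS2, WZ}. Lower bounds for eigenvalues by the ABP method appear in Berestycki-Nirenberg-Varadhan \cite{BNV} and Cabr\'e \cite{Cab}, and B{\l}ocki \cite{Bl} applied the real ABP estimate to K\"ahler potentials. The passage from a Faber-Krahn inequality to a lower bound for the volume of balls follows Carron \cite{Car}. What we add is the combination of these classical arguments in a punctured orbifold chart. All the steps are proved below.

\section{A priori estimates}\label{sec2}

Fix a singular point of $\Xc$. It has a neighborhood biholomorphic to $B_2/\Gamma$, where $B_\rho\subset\mathbb{C}^2$ is the Euclidean ball of radius $\rho$ about the origin and $\Gamma\subset SU(2)$ is a finite group, acting freely away from the origin. Put
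\[
U_\rho=\Phi^{-1}(B_\rho/\Gamma)\subset X .
\]
The quotient map followed by $\Phi^{-1}$ is a holomorphic covering of degree $|\Gamma|$,
\[
q: B_2\setminus\{0\}\longrightarrow U_2\setminus D,
\]
and $\partial U_\rho=q(\partial B_\rho)$ for $0<\rho<2$. Write $z=(z^1,z^2)$ for the complex coordinates and $x^1,\dots,x^4$ for their real and imaginary parts. If $g$ is a metric on $X$, then $g_{ab}$ denotes the components of $q^*g$ in the real coordinates. We write $g(t)$ for the Riemannian metric of $\omega(t)$.

The following standard bound is all that we need from the flow in this section.

\begin{lemma}\label{lemvol}
There is a constant $A$ such that, for every $t\ge0$, the metric $g=g(t)$ satisfies
\begin{equation}\label{det}
\sqrt{\det (g_{ab})}\le A \quad \textrm{on } B_1\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Along \eqref{KRF}, the scalar curvature $R=\mathrm{tr}_\omega \Ric(\omega)$ satisfies
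\[
\Big(\frac{\partial}{\partial t}-g^{i\bar j}\partial_i\partial_{\bar j}\Big)\big(e^t(R+2)\big)=e^t\,|\Ric(\omega)+\omega|^2_\omega\ge0 .
\]
By the minimum principle, $R+2\ge -C_0e^{-t}$ for some $C_0\geq 0$. Since $\frac{\partial}{\partial t}\log(\omega^2/\omega_0^2)=-(R+2)$, we get $\omega(t)^2\le e^{C_0}\omega_0^2$.

The sections $s_0,\dots,s_N$ of $K_X^m$ defining $\Phi$ have no common zero. So $(\sum_j|s_j|^2)^{1/m}$ is a positive volume form on $X$, and a multiple of it dominates $\omega_0^2$. Write $q^*s_j=f_j\,(dz^1\wedge dz^2)^{\otimes m}$. By Hartogs' theorem each $f_j$ extends holomorphically to $B_2$, and so is bounded on $B_1$. This gives \eqref{det}.
\end{proof}

For the rest of this section, $g$ is \emph{any} smooth K\"ahler metric on $X$ satisfying \eqref{det}, and $0<\rho<1$. Let $\Delta$ be the Riemannian Laplacian of $g$, or of $q^*g$. Since $g$ is K\"ahler, $\Delta$ is a positive constant multiple of $g^{i\bar j}\partial_i\partial_{\bar j}$. Hence the coordinates $x^a$ are harmonic, and the plurisubharmonic function $\log|z|$ is subharmonic. Thus
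\begin{equation}\label{lap}
\Delta=g^{ab}\frac{\partial^2}{\partial x^a\partial x^b}
\quad\textrm{and}\quad \Delta\log|z|\ge0 \qquad\textrm{on } B_1\setminus\{0\}.
\end{equation}
Let $|B_1|$ be the Lebesgue measure of the unit ball, and normalize volumes by $\mu(E)=|\Gamma|\,\Vol_g(E)/|B_1|$. As $D$ has measure zero, \eqref{det} gives
\begin{equation}\label{total}
\mu(U_\rho)\le A\rho^4 .
\end{equation}

We first prove an inequality of Faber-Krahn type. The domain in it is allowed to meet $D$.

\begin{lemma}\label{lemFK}
Let $E\subset U_\rho$ be a domain with smooth boundary, and let $\lambda$ be the first Dirichlet eigenvalue of $-\Delta$ on $E$. Then
\[
\lambda\ge \rho^{-1}\big(A\,\mu(E)\big)^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $u\in C^\infty(\overline E)$ be the first eigenfunction, normalized so that $u\ge0$ and $\max u=1$. On the open set $\tilde E=q^{-1}(E\setminus D)\subset B_\rho\setminus\{0\}$, define
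\[
v=u\circ q+\ve\log|z| .
\]
Since $E\setminus D$ is dense in $E$, we can fix $\ve>0$ so small that $\sup v>1/2$. By \eqref{lap}, $\Delta v\ge-\lambda$. Moreover, $\limsup v\le0$ at every point of $\partial\tilde E$. Indeed, such a point is either the origin, where $v\to-\infty$, or is mapped by $q$ into $\partial E$, where $u=0$.

Let $Dv$ and $D^2v$ be the Euclidean gradient and Hessian, and let $S\subset\tilde E$ be the set where $D^2v\le0$. If $\xi\in\mathbb{R}^4$ and $|\xi|<1/(4\rho)$, then $v-\xi\cdot x$ exceeds $1/4$ somewhere in $\tilde E$, while its upper limit on $\partial \tilde E$ is at most $1/4$. It therefore has an interior maximum, at which $Dv=\xi$ and $D^2v\le0$. Hence
\[
B_{1/(4\rho)}\subset Dv(S).
\]
On $S$, the matrix $-(g^{ab})D^2v$ has nonnegative eigenvalues, and by \eqref{lap} their sum is $-\Delta v\le\lambda$. The arithmetic-geometric mean inequality and \eqref{det} give
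\[
|\det D^2v|\le\Big(\frac\lambda4\Big)^4\det(g_{ab})\le A\Big(\frac\lambda4\Big)^4\sqrt{\det(g_{ab})}\quad\textrm{on } S .
\]
By the area formula,
\[
\frac{|B_1|}{(4\rho)^4}\le\int_S|\det D^2v|\,dx\le A\Big(\frac\lambda4\Big)^4|\Gamma|\,\Vol_g(E),
\]
which is the stated inequality.
\end{proof}

We can now bound distances.

\begin{proposition}\label{prop}
For every $p\in U_\rho$,
\[
d_g(p,\partial U_\rho)\le 3^5A^{1/4}\rho .
\]
\end{proposition}

\begin{proof}
Let $L=d_g(p,\partial U_\rho)$. For $0<r\le L$ the geodesic ball $B_g(p,r)$ lies in $U_\rho$, and we put $V(r)=\mu(B_g(p,r))$. Choose a domain $E$ with smooth boundary such that $\overline{B_g(p,2r/3)}\subset E\subset B_g(p,r)$, and let $\lambda$ be its first Dirichlet eigenvalue. The function
\[
f=\max\big(2r/3-d_g(p,\cdot),\,0\big)
\]
is $1$-Lipschitz, has compact support in $E$, and is at least $r/3$ on $B_g(p,r/3)$. So Lemma \ref{lemFK} and the Rayleigh principle give
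\[
\rho^{-1}\big(A\,V(r)\big)^{-1/4}\le\lambda\le\frac{\int_E|\nabla f|_g^2\,d\mu}{\int_E f^2\,d\mu}\le\frac{9\,V(r)}{r^2\,V(r/3)} .
\]
In terms of $\theta(r)=V(r)/r^8$, this says that
\begin{equation}\label{theta}
\theta(r/3)\le 3^{10}A^{1/4}\rho\;\theta(r)^{5/4}.
\end{equation}
Since $g$ is a smooth metric in real dimension four, $\theta(r)\to\infty$ as $r\to0$. Hence among the radii $L,L/3,L/9,\dots$ there is one, $r_0$, at which $\theta$ is smallest. Then $\theta(r_0)\le\theta(r_0/3)$, and \eqref{theta} yields $\theta(r_0)\ge 3^{-40}A^{-1}\rho^{-4}$. Using \eqref{total}, we conclude that
\[
3^{-40}A^{-1}\rho^{-4}\le\theta(r_0)\le\theta(L)\le A\rho^4L^{-8}.
\]
Therefore $L\le 3^5A^{1/4}\rho$.
\end{proof}

\section{Gromov-Hausdorff convergence}

Let $\Xc$ have $k$ singular points. Choose disjoint charts about them as in Section \ref{sec2}, and write $U^1_\rho,\dots,U^k_\rho$ for the corresponding subsets of $X$. Let $d_t$ be the distance function of $g(t)$, let $d_{\mathrm{KE}}$ be that of the orbifold metric $\gke$, and define a pseudo-distance on $X$ by
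\[
d_\infty(x,y)=d_{\mathrm{KE}}(\Phi(x),\Phi(y)).
\]

\begin{lemma}\label{lemdiam}
There is a constant $C$ with the following property. For each $\rho\in(0,1)$ there exists $T$ such that, for all $t\ge T$ and $i=1,\dots,k$, the set $\overline{U^i_\rho}$ has diameter at most $C\rho$ with respect to both $d_t$ and $d_\infty$.
\end{lemma}

\begin{proof}
In each chart $\gke$ lifts to a smooth metric on $B_2$, so on $\overline{B_1}$ it is bounded by a fixed multiple of the Euclidean metric. This gives the claim for $d_\infty$. It also shows, by taking arcs of great circles in $\partial B_\rho$, that any two points of $\partial U^i_\rho$ are joined within $\partial U^i_\rho$ by a path of $\Phi^*\gke$-length at most $C'\rho$, with $C'$ independent of $\rho$. Since $\partial U^i_\rho$ is a compact subset of $X\setminus D$, it follows from \eqref{local} that these paths have $g(t)$-length at most $2C'\rho$ once $t$ is large. By Lemma \ref{lemvol} and Proposition \ref{prop}, every point of $\overline{U^i_\rho}$ is within $d_t$-distance $3^5A^{1/4}\rho$ of $\partial U^i_\rho$. The triangle inequality gives the claim for $d_t$.
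\end{proof}

What remains is a standard comparison of lengths (cf.\ \cite[Section 3]{SW1}).

\begin{proof}[Proof of Theorem \ref{mainthm}]
Fix $\rho\in(0,1)$. The set $K=X\setminus\bigcup_iU^i_\rho$ is compact in $X\setminus D$, and we identify it with $\Phi(K)$. Take $t$ so large that Lemma \ref{lemdiam} applies and that, by \eqref{local},
\[
(1+\rho)^{-2}\gke\le g(t)\le(1+\rho)^2\gke\quad\textrm{on } K .
\]

Let $\gamma$ be a path in $X$ from $x$ to $y$. If it meets one of the disjoint compact sets $\overline{U^i_\rho}$, take the first one that it meets, and delete the part of $\gamma$ between its first and last visits to that set. Repeat this on the rest of the path with the remaining sets. After at most $k$ deletions we are left with arcs in $K$, and each deleted part has both endpoints in a single $\overline{U^i_\rho}$. By Lemma \ref{lemdiam},
\[
d_\infty(x,y)\le(1+\rho)\,\mathrm{Length}_{g(t)}(\gamma)+kC\rho .
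\]
The same procedure applies to a path in $\Xc$ from $\Phi(x)$ to $\Phi(y)$, using the sets $\Phi(\overline{U^i_\rho})$, and bounds $d_t(x,y)$ in terms of its $\gke$-length. Taking the infimum over paths in both cases, we obtain
\[
d_\infty\le(1+\rho)\,d_t+kC\rho,\qquad d_t\le(1+\rho)\,d_\infty+kC\rho .
\]
The compact orbifold $(\Xc,\gke)$ has finite diameter $\Lambda$. Hence
\[
\sup_{X\times X}|d_t-d_\infty|\le(\Lambda+kC)\rho
\]
for all large $t$. As $\rho$ was arbitrary, $d_t\to d_\infty$ uniformly on $X\times X$.

Thus $\Phi:(X,d_t)\to(\Xc,d_{\mathrm{KE}})$ is a surjective map whose distortion tends to zero, which proves the Gromov-Hausdorff convergence. In particular $\diam(X,g(t))$ is bounded for large $t$. It is also bounded on every finite time interval, since the flow is smooth there. The smooth convergence over the regular part of $\Xc$ is \eqref{local}.
\end{proof}

\end{document}
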